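# Symplectic subvarieties of hyperkähler manifolds and a sum of squares

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

This note gives a short proof of a theorem of Verbitsky on compact Kähler manifolds with a holomorphic symplectic form $\Omega$. When such a manifold is of general type (Definition 2.1), $\Omega$ is non-degenerate on the smooth part of every closed analytic subvariety, on the smooth part of its singular locus, and so on ([V1], Theorem 2.3; Theorem 2.2 below).

The original proof rests on the representation theory of $\mathfrak{so}(5)$. The shortest earlier proof known to me is also Verbitsky's. It appeared in [V2], and in more compact form in [V3], Proposition 3.4, and [V4], Proposition 2.2. For a subvariety $S$ of dimension $d$, it uses the $SU(2)$-action to show that $\int_S\omega_J^d=\int_S\omega_I^d$, and identifies this number with $d!\,\mathrm{Vol}(S)$. It then quotes Wirtinger's inequality for real $2d$-planes, together with its equality case, to conclude that the tangent spaces of $S$ are quaternionic. The usual proof of that inequality requires the orthogonal normal form of a skew-symmetric form.

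We replace the rotation, the comparison of volumes, the inequality and its equality case by one identity. Apply the derivation $\operatorname{ad}K$ to the form $\omega_J\wedge\omega_I^{d-1}$. By the Leibniz rule, the result has integral zero over $S$. In any unitary frame of $S$, it is a sum of squares, namely the squared lengths of the normal components of the vectors $Ke_i$, up to a positive constant. Hence these components vanish.

The identity is read off from the definition of the wedge product, and nothing has to be diagonalized. Apart from the basic structure of analytic sets, we quote only the Hodge decomposition and the existence of the fundamental class. The earlier proofs need both as well.

The plan of proving that tangent spaces are quaternionic comes from [V2]. Playing an invariant class against an integrand of constant sign is also the method of [V5], Section 5, for vector bundles. Replacing one vector of a frame by a normal vector is a standard device of calibrated geometry ([HL]). The contribution here is the proof by Lemma 3.1, which I have not found in the literature.

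**Contents.**

1. Quaternionic derivations of differential forms.
2. Subvarieties of manifolds of general type.
3. The action of $\operatorname{ad}K$ along a complex subvariety.

Section 1 fixes the notation. Section 2 states the results and reduces them to Theorem 2.1, which is proved in Section 3. No result of [V1]–[V5] is used in the proofs.

## 1. Quaternionic derivations of differential forms.

**Definition 1.1** ([Bes]): A Riemannian manifold $(M,\langle\cdot,\cdot\rangle)$ is **hyperkähler** if it carries parallel orthogonal endomorphisms $I,J,K$ of $TM$ with
$$I^2=J^2=K^2=-1,\qquad IJ=-JI=K .$$

Each $R\in\{I,J,K\}$ is skew-symmetric and makes $M$ a Kähler manifold, with parallel Kähler form $\omega_R(u,v)=\langle Ru,v\rangle$. The form
$$\Omega=\omega_J+\sqrt{-1}\,\omega_K$$
is holomorphic symplectic with respect to $I$. Throughout, $M$ is compact, and complex analytic notions refer to $I$ unless stated otherwise. Wedge products are signed sums over shuffles, without factorial denominators.

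For a $k$-form $\beta$, put
$$(\operatorname{ad}R\;\beta)(v_1,\dots,v_k)=\sum_{i=1}^k\beta(v_1,\dots,Rv_i,\dots,v_k).\tag{1.1}$$
This operator is a derivation of the algebra of forms. On forms of top degree it is multiplication by $\operatorname{tr}R=0$. Since $R$ is parallel, it sends parallel forms to parallel forms, and these are closed.

On forms of type $(p,q)$ with respect to $R$, the operator $\operatorname{ad}R$ is multiplication by $(p-q)\sqrt{-1}$. By the Hodge decomposition on $(M,R)$, it therefore preserves harmonic forms and acts on cohomology.

**Definition 1.2:** A cohomology class is **invariant** if its harmonic representative is annihilated by $\operatorname{ad}I$, $\operatorname{ad}J$ and $\operatorname{ad}K$.

The group $G_M=SU(2)$ of [V1] acts by integrating these three operators, so this is $G_M$-invariance in the sense of that paper.

## 2. Subvarieties of manifolds of general type.

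The next two definitions are those of [V1].

**Definition 2.1:** A compact holomorphically symplectic Kähler manifold $(M,I,\Omega)$ is **of general type** if it has a hyperkähler structure $(I,J,K,\langle\cdot,\cdot\rangle)$, with $\Omega=\omega_J+\sqrt{-1}\,\omega_K$, for which every integral class of type $(p,p)$ is invariant, for every $p$.

In [V1] this structure is specified by a Kähler class, through Yau's theorem. Its origin plays no role here, and $\Omega$ may be multiplied by any non-zero constant. We do not assume that $M$ is simply connected or irreducible.

**Definition 2.2:** The empty set is **non-degenerately symplectic**. A non-empty reduced closed analytic subvariety $S\subset M$ is **non-degenerately symplectic** if $\Omega$ is non-degenerate on $T_sS$ at each smooth point $s$, and the lower-dimensional subvariety $\operatorname{Sing}(S)$ is non-degenerately symplectic.

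We use the fundamental class in the following form ([L]; [GH], Chapter 0). Let $S\subset M$ be an irreducible closed analytic subvariety of complex dimension $d$ and codimension $p$. Its smooth part $S_{\rm reg}$ has finite volume, and there is a unique harmonic $2p$-form $\alpha_S$ such that
$$\int_{S_{\rm reg}}\beta=\int_M\beta\wedge\alpha_S\qquad\text{for every closed $2d$-form $\beta$ on $M$.}\tag{2.1}$$
The class of $\alpha_S$ is integral and of type $(p,p)$.

**Theorem 2.1** (cf. [V2]): Let $S$ be an irreducible closed analytic subvariety of a compact hyperkähler manifold. If $\operatorname{ad}K\,\alpha_S=0$, then $K(T_sS)=T_sS$ at every smooth point $s$ of $S$.

The proof is given in Section 3.

**Theorem 2.2** ([V1], Theorem 2.3): In a holomorphically symplectic manifold of general type, every reduced closed analytic subvariety $S$ is non-degenerately symplectic.

**Proof:** Let $s$ be a smooth point of $S$. Near $s$, the variety $S$ coincides with one of its irreducible components. The class of that component is integral and of type $(p,p)$, hence invariant. By Theorem 2.1, $K$ preserves $T_sS$. For a non-zero $v\in T_sS$ we thus have $Kv\in T_sS$ and
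$$\operatorname{Im}\Omega(v,Kv)=\omega_K(v,Kv)=|v|^2\neq0 .$$
So $\Omega$ is non-degenerate on $T_sS$. The subvariety $\operatorname{Sing}(S)$ is non-degenerately symplectic by induction on the dimension. $\blacksquare$

**Corollary 2.1** ([V1], Theorems 2.2 and 2.4): In a manifold of general type, every irreducible closed analytic subvariety has even complex dimension, and every closed complex submanifold is hyperkähler.

**Proof:** A complex symplectic vector space has even dimension, which gives the first claim. If $S$ is smooth, then $TS$ is preserved by $I$, $K$ and $J=KI$, so these operators commute with the orthogonal projection to $TS$. The Levi-Civita connection of $S$ is the projection of that of $M$. Hence the restrictions of $I,J,K$ to $S$ are parallel. $\blacksquare$

## 3. The action of $\operatorname{ad}K$ along a complex subvariety.

For $d\geq1$, consider the parallel $2d$-form
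$$\eta=\omega_J\wedge\frac{\omega_I^{d-1}}{(d-1)!}\,.$$

**Lemma 3.1:** Let $T\subset T_xM$ be an $I$-invariant subspace, and let $e_1,\dots,e_{2d}$ be any orthonormal basis of $T$ with $e_{2a}=Ie_{2a-1}$ for all $a$. Let $n_i$ be the component of $Ke_i$ orthogonal to $T$. Then
$$(\operatorname{ad}K\;\eta)(e_1,\dots,e_{2d})=\sum_{i=1}^{2d}|n_i|^2 .$$

**Proof:** We show that the $i$-th term of (1.1) is $|n_i|^2$. It suffices to treat $i=1$. Indeed, any $e_i$ can be moved to the first place by permuting the pairs $(e_{2a-1},e_{2a})$ and, if necessary, replacing $(e_1,e_2)$ by $(e_2,-e_1)$. These moves give a basis of the same kind and do not change the term containing $Ke_i$.

Since $Ke_1\perp e_1$, the vector $Ke_1-n_1$ is a combination of $e_2,\dots,e_{2d}$. As $\eta$ is alternating, the first term equals $\eta(n_1,e_2,\dots,e_{2d})$.

Both $In_1\in T^\perp$ and $Ie_2=-e_1$ are orthogonal to every vector in the list $n_1,e_2,\dots,e_{2d}$. So when the wedge product is expanded, every summand in which $n_1$ or $e_2$ is an argument of $\omega_I$ vanishes. Both vectors must go into $\omega_J$. Since $\omega_I^{d-1}(e_3,\dots,e_{2d})=(d-1)!$, we are left with
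$$\omega_J(n_1,Ie_1)=\langle Jn_1,Ie_1\rangle=-\langle n_1,JIe_1\rangle=\langle n_1,Ke_1\rangle=|n_1|^2.\qquad\blacksquare$$

**Proof of Theorem 2.1:** Let $d=\dim_{\mathbb C}S$. There is nothing to prove if $d=0$. Otherwise $\eta\wedge\alpha_S$ has top degree, and the Leibniz rule gives
$$0=\operatorname{ad}K(\eta\wedge\alpha_S)=(\operatorname{ad}K\,\eta)\wedge\alpha_S+\eta\wedge\operatorname{ad}K\,\alpha_S=(\operatorname{ad}K\,\eta)\wedge\alpha_S.\tag{3.1}$$
The form $\operatorname{ad}K\,\eta$ is parallel, hence closed. By (2.1),
$$\int_{S_{\rm reg}}\operatorname{ad}K\,\eta=0 .$$
By Lemma 3.1, the integrand is the volume form of $S_{\rm reg}$ times the continuous non-negative function $\sum|n_i|^2$. This function must vanish everywhere on $S_{\rm reg}$. Thus every $Ke_i$ is tangent to $S$. $\blacksquare$

This completes the proof of Theorem 2.2. The two remarks below are not needed for it.

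**Remark 3.1:** Formula (1.1) gives
$$\operatorname{ad}K\,\omega_I=-2\omega_J,\qquad \operatorname{ad}K\,\omega_J=2\omega_I.\tag{3.2}$$
Hence $\operatorname{ad}K\,\eta=-\frac12(\operatorname{ad}K)^2(\omega_I^d/d!)$. This explains the relation with [V2]. Wirtinger's theorem finds the maximum of $\omega_I^d/d!$ on the whole Grassmannian of oriented real $2d$-planes, and all the planes where it is attained. Lemma 3.1 computes only one second derivative of this function at a complex plane, and that is enough.

**Remark 3.2:** The same use of the Leibniz rule recovers Theorem 2.1 of [V1], the statement for which $\mathfrak{so}(5)$ was needed there. Let $\alpha$ be an invariant harmonic form of degree $\dim_{\mathbb R}M-2d$, with $d\geq 1$. Put $m_k=\int_M\omega_J^k\wedge\omega_I^{d-k}\wedge\alpha$, and suppose $m_0\ne0$. Apply (3.1) to $\alpha$, with $\omega_J^{k+1}\wedge\omega_I^{d-k-1}$ in place of $\eta$, for $0\le k\le d-1$. By (3.2),
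$$(k+1)\,m_k=(d-k-1)\,m_{k+2}\quad(0\le k\le d-2),\qquad m_{d-1}=0 .$$
If $d$ were odd, these relations would force $m_0=0$. So $d=2n$, the degree of $\alpha$ is divisible by $4$, and the relations for even $k$ give $m_d=m_0$. Since $\alpha$ has type $(p,p)$, only the middle term of $\omega_J^{2n}=4^{-n}(\Omega+\bar\Omega)^{2n}$ contributes to $m_d$. Therefore
$$\int_M\Omega^n\wedge\bar\Omega^n\wedge\alpha=4^n\binom{2n}{n}^{-1}\int_M\omega_I^{2n}\wedge\alpha .$$
The constant printed in [V1] is $2^n$, which is correct only for $n\le1$. The arguments of that paper use only that the constant is non-zero.
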